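\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\lm}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Solutions of the Heat Equations for Sigma Functions]{Solutions of the Heat Equations for the Sigma Functions of $(n,s)$-Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sigma function, Heat equation, $(n,s)$-curve, Discriminant, Jacobi's derivative formula}

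\begin{abstract}
We prove that for every $(n,s)$-curve the formal power series solutions of the Buchstaber--Leykin heat equations are exactly the constant multiples of the sigma function. We also determine, in terms of the discriminant and in every genus, the factor that relates the sigma function to Riemann's theta function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ever since Weierstrass \cite{We} obtained the power series of his sigma function from a pair of linear differential equations, differentiation with respect to the parameters of a curve has been a basic tool in the theory of Abelian functions, see \cite{FS, BL04, BL08, BEL2, EGOY}. For the curve $y^2=x^3+\lm_4x+\lm_6$ these equations read
\begin{align*}
&\bigl(4\lm_4\p_{\lm_4}+6\lm_6\p_{\lm_6}-u\p_u+1\bigr)\sigma=0,\\
&\bigl(6\lm_6\p_{\lm_4}-\tfrac43\lm_4^2\p_{\lm_6}-\tfrac12\p_u^2+\tfrac16\lm_4u^2\bigr)\sigma=0.
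\end{align*}
They are an algebraic form of the heat equation for Jacobi's theta function. Two classical facts make them useful. First, every power series solution is a constant multiple of $\sigma$. Second, this solution is given by
\[
\sigma(u)=\Bigl(\frac{2\pi}{\omega'}\Bigr)^{1/2}\Delta^{-1/8}\exp\Bigl(-\frac{\eta'u^2}{2\omega'}\Bigr)\,\vartheta\Bigl(\frac u{\omega'},\frac{\omega''}{\omega'}\Bigr),
\]
where $\omega',\omega'',\eta'$ are periods, $\vartheta$ is the odd theta function, and $\Delta=-16(4\lm_4^3+27\lm_6^2)$ is the discriminant.

Klein \cite{Kl} extended the sigma function to hyperelliptic curves. Buchstaber, Enolskii and Leykin \cite{BEL1, BEL2} extended it to the $(n,s)$-curves, which are the deformations of $y^n=x^s$ by monomials of lower weight. Nakayashiki \cite{Na} proved that the Taylor coefficients of this function are polynomials in the parameters of the curve, and that its leading term is a Schur function. Buchstaber and Leykin \cite{BL04, BL08} found the analogue of Weierstrass' equations: each vector field on the parameter space that is tangent to the discriminant yields a second order operator that annihilates $\sigma$. These \emph{heat equations} are a standard means of computing multivariate sigma functions.

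It is natural to ask whether the two classical facts persist. According to \cite{BL04, BEL2}, the heat equations single out $\sigma$ once suitable initial data are prescribed. In their detailed account of the theory, Eilbeck, Gibbons, \^Onishi and Yasuda \cite{EGOY} raised the question of whether the solution space is one-dimensional, and noted that they knew of no general reason for it to be so. They proved it in genus at most three by explicit recursions. Buchstaber and Bunkova \cite{BB} proved uniqueness for hyperelliptic curves with polynomial initial conditions. A forthcoming treatment of the hyperelliptic case and of some further cases is announced in \cite{EGOY}. As for the second fact, Grant \cite{Gr} derived the formula in genus two from Thomae's formula. An argument for the factor $\Delta^{-1/8}$ is outlined in \cite{BL04}, and in \cite{EGOY} the formula is proved in genus at most three up to an undetermined absolute constant. The exact factor is described there as known only in genus one and two.

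In this paper we answer both questions for all coprime pairs $(n,s)$. We show that the space of formal power series solutions is one-dimensional, with no initial condition imposed (Theorems \ref{thm-unique} and \ref{thm-exist}). We then show that Weierstrass' formula holds in every genus, with the primitive integral discriminant and with no additional constant (Theorem \ref{thm-const}). This gives a derivative formula of Jacobi type for every $(n,s)$-curve (Corollary \ref{cor-Jacobi}).

The most singular curve $y^n=x^s$ does not by itself determine the solution (Remark \ref{rmk-34}), so we work at other points of the discriminant. Near a rational curve with $g$ nodes, the second order parts of the heat operators are nearly diagonal, and this forces every formal solution to converge. Near a curve with a cusp, the equations become a triangular recursion whose leading part is the heat equation in genus one, and this forces the solution to be quasi-periodic along one cycle. Monodromy then gives quasi-periodicity along all cycles.

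Sect.\,2 collects the facts on periods and degenerations that we need. Sect.\,3 recalls the heat equations and proves the uniqueness and existence theorems. In Sect.\,4 we evaluate the solution on the Chebyshev curve, which fixes the constant. Sect.\,5 contains some final remarks.

\section{$(n,s)$-curves and their degenerations}

This section fixes the notation and describes the periods near nodal and cuspidal curves. For background we refer to \cite{Na, EGOY} on $(n,s)$-curves and to \cite{Fay} on degenerations.

\subsection{The periods of an $(n,s)$-curve}
Let $2\le n<s$ be coprime integers, put $g=(n-1)(s-1)/2$, and let
\[
F=y^n-x^s-\sum_{ni+sj<ns}\lm_{ij}x^iy^j .
\]
Denote by $\Lambda$ the affine space of the coefficients $\lm=(\lm_{ij})$. We give $x$, $y$, $\lm_{ij}$ the positive weights $n$, $s$, $ns-ni-sj$. The affine curve $F=0$ is completed by one smooth point $\infty$, with a local parameter $z$ such that $x=z^{-n}$ and $y=z^{-s}(1+O(z))$. The resulting curve $C_\lm$ is reduced and irreducible, of arithmetic genus $g$.

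The algebra $\bbQ[\lm][x,y]/(F_x,F_y)$ is free of rank $2g$ over $\bbQ[\lm]$. Taking the determinant of multiplication by $F$, we define the discriminant
\begin{equation}\label{eq-disc}
\Delta(\lm)=(-1)^g\,n^{n(s-1)}s^{s(n-1)}\prod_{p}F(p).
\end{equation}
Here $p$ runs over the $2g$ critical points of $F$, counted with multiplicity. The polynomial $\Delta$ has weight $2gns$, and its zero set $\Sigma$ consists of the singular curves. Put $\Lambda^\circ=\Lambda\setminus\Sigma$.

Let $1=w_1<\dots<w_g=2g-1$ be the gaps of the semigroup generated by $n$ and $s$. An integer $0\le m\le 2g-1$ is a gap if and only if $2g-1-m$ is not. We have $\sum w_k=g(2ns-n-s-1)/6$ by \cite{BS}, and therefore
\begin{equation}\label{eq-d}
d:=\frac{(n^2-1)(s^2-1)}{24}=\sum_k w_k-\frac{g(g-1)}2=\frac{gns}4-\frac12\sum_k w_k .
\end{equation}
The partition $\varpi=(w_g-g+1,\dots,w_2-1,w_1)$ of $d$ is self-conjugate. Its Schur function $\mathsf s_\varpi$ involves only the power sums $\mathsf p_{w_1},\dots,\mathsf p_{w_g}$ \cite{BEL1, Na}, so we can write
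\[
\mathsf s_\varpi=S(\mathsf p_{w_1}/w_1,\dots,\mathsf p_{w_g}/w_g).
\]
The polynomial $S(u_1,\dots,u_g)$ is homogeneous of degree $d$ when $\deg u_k=w_k$.

Fix differentials
\[
\omega_k=-\mathsf f_k\,\frac{dx}{F_y},\qquad \eta_k=-\tilde{\mathsf f}_k\,\frac{dx}{F_y},\qquad k=1,\dots,g,
\]
where $\mathsf f_k,\tilde{\mathsf f}_k\in\bbC[x,y,\lm]$ are homogeneous of weights $2g-1-w_k$ and $2g-1+w_k$. We require that $\mathsf f_k|_{\lm=0}$ be the monomial of that weight, so that $\omega_k=z^{w_k-1}(1+O(z))dz$. We also require that
\[
\langle\omega_j,\eta_k\rangle=\delta_{jk},\quad \langle\eta_j,\eta_k\rangle=0,\qquad\text{where }\ \langle\omega,\eta\rangle=\res_\infty\Bigl(\eta\int\omega\Bigr).
\]
Such $\eta_k$ exist. Indeed, for monomial $\tilde{\mathsf f}_k$ the matrix $(\langle\omega_j,\eta_k\rangle)$ is triangular with constant nonzero diagonal, so the Gram--Schmidt process works over $\bbC[\lm]$.

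For $\lm\in\Lambda^\circ$ choose a symplectic basis $A_k,B_k$ of $H_1(C_\lm,\bbZ)$. Let $\omega',\eta'$ be the matrices of $A$-periods and $\omega'',\eta''$ those of $B$-periods, with columns indexed by the cycles. Riemann's bilinear relation gives
\begin{equation}\label{eq-Leg}
\Pi J\Pi^{\rmT}=\Pi^{\rmT}J\Pi=2\pi\rmi J,\qquad
\Pi=\begin{pmatrix}\omega'&\omega''\\ \eta'&\eta''\end{pmatrix},\quad
J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}.
\end{equation}
Hence $\tau=\omega'^{-1}\omega''$ and $\vk=\eta'\omega'^{-1}$ are symmetric, and
\begin{equation}\label{eq-Leg2}
\eta''=\vk\,\omega''+2\pi\rmi\,(\omega'^{\rmT})^{-1}.
\end{equation}
We write $v=\omega'^{-1}u$, and denote by $dv_1,\dots,dv_g$ the normalized holomorphic differentials.

Since $(2g-2)\infty$ is a canonical divisor, there is a half-integer characteristic $\delta=(\delta',\delta'')$ such that the divisor of
\[
\theta[\delta](v,\tau)=\sum_{m\in\bbZ^g+\delta'}\exp\bigl(\pi\rmi\, m^{\rmT}\tau m+2\pi\rmi\, m^{\rmT}(v+\delta'')\bigr)
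\]
is the image of $C_\lm^{g-1}$ under the Abel map based at $\infty$. The \emph{sigma function} $\sigma(u,\lm)$ is the constant multiple of
\[
\exp\bigl(-\tfrac12u^{\rmT}\vk u\bigr)\,\theta[\delta](\omega'^{-1}u,\tau)
\]
whose Taylor series is $S(u)$ plus terms of higher degree. Its existence is proved in \cite{Na}, and it will also follow from Sect.\,4.

\subsection{Nodal curves and the discriminant}

\begin{lem}\label{lem-node}
Suppose that the singular points of $C_{\lm^0}$ are $r\ge1$ nodes $p_1,\dots,p_r$. For $\lm$ near $\lm^0$ let $h_k(\lm)$ be the critical value of $F$ near $p_k$. Choose a symplectic basis in which $A_k$ vanishes at $p_k$ for $k\le r$, and $A_k,B_k$ come from the normalization for $k>r$. Put $\log h=\diag(\log h_1,\dots,\log h_r,0,\dots,0)$.
\begin{enumerate}
\item The functions $h_1,\dots,h_r$ are part of a local coordinate system, and $\Delta$ is $h_1\cdots h_r$ times a unit.
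\item The matrices $\omega'$, $\eta'$, $\omega''-\frac1{2\pi\rmi}\omega'\log h$ and $\eta''-\frac1{2\pi\rmi}\eta'\log h$ are holomorphic at $\lm^0$, and $\det\omega'(\lm^0)\ne0$. In particular $\tau-\frac1{2\pi\rmi}\log h$ is holomorphic.
\item Let $r=g$, and let $t$ be a coordinate on the normalization $\mathbb P^1$. Let $a_k,b_k$ be the preimages of $p_k$, with $A_k$ a small circle around $a_k$. Let $\mu_k$ be the Hessian form of $F$ at $p_k$, evaluated on the two vectors $\frac{d}{dt}(x,y)|_{t=a_k}$ and $\frac{d}{dt}(x,y)|_{t=b_k}$. Then at $\lm^0$
\begin{gather*}
dv_k=\frac1{2\pi\rmi}\,d\log\frac{t-a_k}{t-b_k},\qquad
\frac{e^{2\pi\rmi\tau_{kk}}}{h_k}=\frac1{\mu_k(a_k-b_k)^2},\\
e^{2\pi\rmi\tau_{jk}}=\frac{(a_j-a_k)(b_j-b_k)}{(a_j-b_k)(b_j-a_k)}\quad(j\ne k).
\end{gather*}
\end{enumerate}
\end{lem}

\begin{proof}
This is the standard plumbing computation, cf. \cite[Ch.\,III]{Fay}. By the Morse lemma with parameters, $F=h_k+\mu_k\zeta_+\zeta_-$ near $p_k$, with a constant $\mu_k\neq0$. On the neck $\zeta_+\zeta_-=-h_k/\mu_k$, each of our differentials has the form
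\[
\bigl(G_0(\lm)+\zeta_+G_+(\zeta_+,\lm)+\zeta_-G_-(\zeta_-,\lm)\bigr)\frac{d\zeta_+}{\zeta_+}
\]
with holomorphic $G_0,G_\pm$. Its $A_k$-period is $2\pi\rmi G_0$. Its integral across the neck, from $\zeta_+=\varrho$ to $\zeta_-=\varrho$, is $G_0\log(-h_k/(\mu_k\varrho^2))$ plus a holomorphic function of $\lm$ which is $O(\varrho)$ at $\lm^0$. Integrals over paths outside the necks are holomorphic in $\lm$.

A combination of the $\omega_i$ whose $A$-periods vanish at $\lm^0$ has no residues at the nodes. It is then holomorphic on the normalization, and hence zero. This proves (2).

For $k\le r$, the $k$-th column of $\omega'(\lm^0)$ is a nonzero multiple of $(\mathsf f_i(p_k))_i$. Thus the matrix $(\mathsf f_i(p_k))$ has rank $r$. Now $dh_k=-\sum x(p_k)^iy(p_k)^j\,d\lm_{ij}$, and each $\mathsf f_i$ is a combination of the monomials occurring in this sum. So the $dh_k$ are independent, and (1) follows from \eqref{eq-disc}.

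In (3), the formula for $dv_k$ is forced by the residues. The cycle $B_k$ crosses the neck and then runs from $b_k$ to $a_k$, which gives $\tau_{jk}$ for $j\ne k$. Choose $\zeta_\pm$ so that on the two branches they agree to first order with $t-a_k$ and $t-b_k$. Then $\mu_k$ has the stated meaning. As $\lm\to\lm^0$, the two parts of $B_k$ contribute
\[
\log\frac{-h_k}{\mu_k\varrho^2}+O(\varrho)\qquad\text{and}\qquad\log\frac{-\varrho^2}{(a_k-b_k)^2}+O(\varrho)
\]
to $2\pi\rmi\tau_{kk}$. It remains to let $\varrho\to0$.
\end{proof}

Let $T_m$ be the monic Chebyshev polynomial, $T_m(2\cos\phi)=2\cos m\phi$. Define $\lm^*\in\Lambda$ by
\begin{equation}\label{eq-Cheb}
F|_{\lm=\lm^*}=T_n(y)-T_s(x).
\end{equation}
The critical points of this polynomial are the $2g$ points $(2\cos\frac{\pi i}s,2\cos\frac{\pi j}n)$ with $0<i<s$ and $0<j<n$. They are nondegenerate, with critical values $2(-1)^j-2(-1)^i$. Since $n$ or $s$ is odd, exactly $g$ of these values vanish. So the \emph{Chebyshev curve} $C_{\lm^*}$ has $g$ nodes and no other singularity.

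Let $\Sigma_1\subset\Sigma$ be the set where $\p\Delta/\p\lm_{00}\ne0$. By \eqref{eq-disc}, it consists of the curves whose only singularity is one node. A class in $H_1(C_\lm,\bbZ)$ is called a \emph{vanishing cycle} if it vanishes at the node along some path in $\Lambda^\circ$ that ends on $\Sigma_1$.

\begin{lem}\label{lem-mon}
The polynomial $\Delta$ is irreducible, and $\Sigma\setminus\Sigma_1$ has codimension at least two in $\Lambda$. The vanishing cycles generate $H_1(C_\lm,\bbZ)$, and up to sign they form one orbit of $\pi_1(\Lambda^\circ)$.
\end{lem}

\begin{proof}
The equations $F=F_x=F_y=0$ can be solved for $\lm_{00},\lm_{10},\lm_{01}$. So $\Sigma$ is the image of an affine space, and is irreducible. By Lemma \ref{lem-node}(1) at $\lm^*$, the polynomial $\Delta$ is not a proper power. Hence it is irreducible. Since $\Delta$ involves $\lm_{00}$, the set $\Sigma_1$ is a nonempty Zariski open subset of $\Sigma$, and in particular it is connected.

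For generic $\lm$, the polynomial $F$ becomes after rescaling a morsification of $y^n-x^s$, with Milnor fibre homotopy equivalent to $C_\lm\setminus\{\infty\}$. The cycles that vanish along a distinguished system of paths in the $\lm_{00}$-line form a basis of its integral homology. The transitivity follows from the connectedness of $\Sigma_1$. For both facts see \cite[Sects.\,2, 3]{AGV}.
\end{proof}

\begin{rmk}
In \cite{EGOY} the discriminant is defined, up to sign, as the irreducible equation $\Delta_0$ of $\Sigma$ with coprime integer coefficients. We have $\Delta=\pm\Delta_0$. By Lemma \ref{lem-mon} it suffices to compare the two at $F=y^n-x^s-1$.

Consider the principal determinant attached to the lattice points of the triangle with vertices $(0,0)$, $(s,0)$, $(0,n)$. By \cite[Ch.\,10, Theorem 1.4]{GKZ}, its value at this trinomial is $\pm(ns)^{ns}$. By the prime factorization \cite[Ch.\,10, Theorem 1.2]{GKZ}, this value is $\pm\Delta_0$ times the discriminants $\pm s^s$ and $\pm n^n$ of the two legs of the triangle. Hence $\Delta_0=\pm n^{n(s-1)}s^{s(n-1)}$ at this point, in agreement with \eqref{eq-disc}. The proofs below do not use this remark.
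\end{rmk}

\subsection{A cuspidal curve}
Denote by $\vartheta(\zeta,\rho)$ the odd theta function of genus one, and by $\vartheta'$ its derivative in $\zeta$. It satisfies
\[
4\pi\rmi\,\p_\rho\vartheta=\p_\zeta^2\vartheta,\qquad \vartheta(\zeta+1,\rho)=-\vartheta(\zeta,\rho).
\]
Put $E_\ve=\diag(\ve,1,\dots,1)$.

\begin{lem}\label{lem-cusp}
There is a holomorphic map $\lm(\ve,\rho)$, defined for small $|\ve|$ and for $\rho$ in a disc of the upper half-plane, such that $\lm(0,\rho)$ is independent of $\rho$ and $\lm(\ve,\rho)\in\Lambda^\circ$ for $\ve\ne0$. Along it there is a symplectic basis, with $A_1$ a vanishing cycle, for which the following hold.
\begin{enumerate}
\item The matrices $\omega'E_\ve$ and $\eta'E_\ve$ are holomorphic at $\ve=0$. Their values there are independent of $\rho$, and the first of these values is invertible.
\item The matrix $\tau$ is holomorphic at $\ve=0$, and $\tau|_{\ve=0}=\diag(\rho,\tau^c)$ with a constant block $\tau^c$.
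\item $\Delta=\ve^{12}\vartheta'(0,\rho)^8(c_0+O(\ve))$ with a constant $c_0\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $F_1=x^s+bx^3$ and $F_2=y^n+ay^2$, omitting the second term if $s=3$ or $n=2$, respectively. The origin is the only critical point of $F_1$ or $F_2$ with critical value zero. So for generic $a,b$ the curve $F_2(y)=F_1(x)$ has exactly one singular point, which is a cusp at the origin.

Consider the family $F_2(y)=F_1(x)+\lm_{10}x+\lm_{00}$. Its right-hand side is a versal unfolding of $x^3$. Near the origin it therefore takes the form
\[
Y^2=4X^3-G_2X-G_3,
\]
where $(G_2,G_3)$ are local coordinates in the plane of $(\lm_{10},\lm_{00})$. A differential $\mathsf f\,dx/F_y$ becomes $G(X,Y,G_2,G_3)\,dX/Y$, where $G$ is holomorphic and $G(0)$ is a fixed nonzero multiple of $\mathsf f(0,0)$.

Let $\wp,g_2,g_3$ be the Weierstrass function and invariants of the lattice $\bbZ+\bbZ\rho$. Define $\lm(\ve,\rho)$ by $G_2=\ve^4g_2$ and $G_3=\ve^6g_3$. Let $A_1$ and $B_1$ be the images of the segments $\frac{1+\rho}2+[0,1]$ and $\frac{1+\rho}2+[0,\rho]$ under
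\[
\zeta\mapsto(X,Y)=\bigl(\ve^2\wp(\zeta),\ve^3\wp'(\zeta)\bigr).
\]
Letting $\rho\to\rmi\infty$ shows that $A_1$ is a vanishing cycle. Since $dX/Y=d\zeta/\ve$, the periods of the above differential over $A_1$ and $B_1$ are
\[
\ve^{-1}\bigl(G(0)+O(\ve)\bigr)\qquad\text{and}\qquad\ve^{-1}\bigl(\rho\,G(0)+O(\ve)\bigr),
\]
with holomorphic remainders. Take the other cycles from a symplectic basis of the normalization of the cuspidal curve. The periods over them are holomorphic in $(G_2,G_3)$.

Suppose that a combination $\mathsf f\,dx/F_y$ of the $\omega_i$ on the cuspidal curve has $\mathsf f(0,0)=0$ and has zero periods over $A_2,\dots,A_g$. Then it is holomorphic on the normalization, and hence zero. This completes the proof of (1).

The matrix $Z=(\omega'E_\ve)^{-1}(\omega''E_\ve)$ is holomorphic. At $\ve=0$ its first column is $(\rho,0,\dots,0)^{\rmT}$, and its other columns are constant. Since $\tau=E_\ve ZE_\ve^{-1}$ is symmetric, we have $\tau_{11}=Z_{11}$, $\tau_{j1}=\tau_{1j}=\ve Z_{1j}$ and $\tau_{jk}=Z_{jk}$ for $j,k>1$. This gives (2).

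By \eqref{eq-disc}, $\Delta$ is $G_2^3-27G_3^2$ times a unit in $(G_2,G_3)$. By Jacobi's formula, $g_2^3-27g_3^2$ is a constant multiple of $\vartheta'(0,\rho)^8$. This gives (3).
\end{proof}

\section{The solution of the heat equations}

We first recall the heat equations, following \cite{BL04, BL08, EGOY}. We then prove that they have at most one solution up to a factor, and afterwards construct this solution.

\subsection{Derivation of the heat equations}
Let $\mathcal L$ be the $\bbC[\lm]$-module of polynomial vector fields $L$ on $\Lambda$ such that $\Delta$ divides $L\Delta$. It is spanned by homogeneous fields, and it spans the tangent space at each point of $\Lambda^\circ$.

For $L\in\mathcal L$ the matrix $(L\Pi)\Pi^{-1}$ is single-valued on $\Lambda^\circ$. It is holomorphic along $\Sigma_1$ by Lemma \ref{lem-node}, hence entire by Hartogs' theorem, and hence polynomial by homogeneity. By \eqref{eq-Leg} we can write
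\begin{equation}\label{eq-GM}
L\Pi=\begin{pmatrix}-\beta&\alpha\\-\gamma&\beta^{\rmT}\end{pmatrix}\Pi
\end{equation}
with $\alpha$ and $\gamma$ symmetric. Put
\[
H_L=\frac12\,\p_u^{\rmT}\alpha\,\p_u+(\beta u)^{\rmT}\p_u+\frac12\,u^{\rmT}\gamma u+\frac12\tr\beta-\frac{L\Delta}{8\Delta}.
\]
The \emph{heat equations} are
\begin{equation}\label{eq-heat}
(L-H_L)f=0,\qquad L\in\mathcal L.
\end{equation}
A \emph{formal solution} is a solution $f\in\bbC[[\lm,u]]$. The operator $H_L$ is $\bbC[\lm]$-linear in $L$, and $\bbC[[\lm,u]]$ has no zero divisors. Therefore any set of fields in $\mathcal L$ that spans the tangent space at one point defines the same formal solutions.

For the Euler field $L_0$ we have $\alpha=\gamma=0$ and $\beta=\diag(w_1,\dots,w_g)$. By \eqref{eq-d}, its heat equation is
\begin{equation}\label{eq-Euler}
\Bigl(L_0-\sum_kw_ku_k\p_{u_k}+d\Bigr)f=0.
\end{equation}
So a formal solution has the form $f=\sum_bf_b(\lm)u^b$, where $f_b$ is a homogeneous polynomial of weight $\sum w_kb_k-d$. In particular, the ordinary degree of $f_b$ is at most $(2g-1)|b|$.

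\begin{lem}[cf. \cite{BL04, EGOY}]\label{lem-red}
Let $f$ be a power series in $u$ whose coefficients are holomorphic on a simply connected open subset of $\Lambda^\circ$. Define $\Phi(v,\lm)$ by
\begin{equation}\label{eq-Phi}
f=(\det\omega')^{-1/2}\Delta^{-1/8}\exp\bigl(-\tfrac12u^{\rmT}\vk u\bigr)\,\Phi(\omega'^{-1}u,\lm).
\end{equation}
Then $f$ satisfies \eqref{eq-heat} if and only if
\begin{equation}\label{eq-class}
4\pi\rmi\,d_\lm\Phi=\sum_{j,k}d\tau_{jk}\,\p_{v_j}\p_{v_k}\Phi .
\end{equation}
\end{lem}

\begin{proof}
From \eqref{eq-Leg2} and \eqref{eq-GM} we obtain
\begin{align*}
&L\tau=2\pi\rmi\,\omega'^{-1}\alpha\,(\omega'^{\rmT})^{-1},&&L\vk=-\gamma+\beta^{\rmT}\vk+\vk\beta-\vk\alpha\vk,\\
&L(\omega'^{-1})=\omega'^{-1}(\beta-\alpha\vk),&&L\log\det\omega'=\tr(\alpha\vk-\beta).
\end{align*}
Put $G(u,\lm)=\Phi(\omega'^{-1}u,\lm)$. The two identities on the left give
\[
LG=\tfrac12\p_u^{\rmT}\alpha\,\p_uG+((\beta-\alpha\vk)u)^{\rmT}\p_uG+\Bigl(L\Phi-\frac1{4\pi\rmi}\sum_{j,k}(L\tau_{jk})\p_{v_j}\p_{v_k}\Phi\Bigr).
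\]
Passing from $G$ to $f$ replaces $\p_u$ by $\p_u+\vk u$, and adds the term
\[
-\tfrac12u^{\rmT}(L\vk)u-\tfrac12\tr(\alpha\vk-\beta)-\frac{L\Delta}{8\Delta}.
\]
All terms containing $\vk$ cancel. Thus $(L-H_L)f$ equals the expression in large parentheses times the prefactor in \eqref{eq-Phi}.
\end{proof}

The following consequence of \eqref{eq-class} will be used several times.

\begin{lem}\label{lem-prop}
Let $\tau$ be a holomorphic matrix on a connected complex manifold $V$, and let $\Phi$ be a holomorphic solution of \eqref{eq-class} on $\bbC^g\times V$. If $\Phi$ vanishes identically in $v$ at one point of $V$, then $\Phi=0$.
\end{lem}

\begin{proof}
By induction, every derivative of $\Phi$ along $V$ is a finite combination of $v$-derivatives of $\Phi$ with holomorphic coefficients. So all these derivatives vanish at the given point.
\end{proof}

For $c\in H_1(C_\lm,\bbZ)$ let $\omega(c),\eta(c)\in\bbC^g$ be the period vectors. Define an operator on entire functions by
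\[
(U_cf)(u)=\exp\Bigl(\eta(c)^{\rmT}\bigl(u+\tfrac12\omega(c)\bigr)\Bigr)f\bigl(u+\omega(c)\bigr).
\]
It does not depend on a choice of homology basis, and by \eqref{eq-Leg}
\begin{equation}\label{eq-U}
U_cU_{c'}=(-1)^{c\cdot c'}U_{c+c'}.
\end{equation}
Let $e_k$ be the $k$-th unit vector. By \eqref{eq-Leg2}, under \eqref{eq-Phi} the operators $U_{A_k}$ and $U_{B_k}$ send $\Phi(v)$ to
\begin{equation}\label{eq-UPhi}
\Phi(v+e_k)\qquad\text{and}\qquad e^{2\pi\rmi v_k+\pi\rmi\tau_{kk}}\,\Phi(v+\tau e_k).
\end{equation}

\subsection{The uniqueness theorem}

\begin{lem}\label{lem-conv}
Every formal solution converges to an entire function on $\bbC^g\times\Lambda$.
\end{lem}

\begin{proof}
We work near the Chebyshev curve, in local coordinates that include $h_1,\dots,h_g$. By Lemma \ref{lem-node}, the quadratic forms
\[
Q_k(\lm,\xi)=\sum_{j,l}h_k\frac{\p\tau_{jl}}{\p h_k}\,\xi_j\xi_l,\qquad k=1,\dots,g,
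\]
are holomorphic at $\lm^*$, and $Q_k(\lm^*,\xi)=\xi_k^2/(2\pi\rmi)$. Every monomial of degree $g+1$ in $\xi_1,\dots,\xi_g$ is divisible by some $\xi_k^2$. A surjective linear map that depends holomorphically on parameters has a local holomorphic right inverse. Hence near $\lm^*$ we have
\begin{equation}\label{eq-null}
\xi^{a}=\sum_kR_{a,k}(\lm,\xi)\,Q_k(\lm,\xi),\qquad |a|=g+1,
\end{equation}
where the $R_{a,k}$ are forms of degree $g-1$ in $\xi$ with holomorphic coefficients.

Choose a coordinate polydisc $\mathcal B(r_0)$ of radius $r_0$ whose closure lies in this neighbourhood and in $\Lambda^\circ$. Let $\mathcal B(r)$ be the concentric polydiscs. Let $f$ be a formal solution, define $\Phi$ by \eqref{eq-Phi}, and put
\[
c_b(\lm)=\p_v^b\Phi|_{v=0},\qquad N_m(r)=\max_{|b|=m}\ \sup_{\mathcal B(r)}|c_b|.
\]
Equation \eqref{eq-class} gives $Q_k(\lm,\p_v)\Phi=4\pi\rmi\,h_k\p_{h_k}\Phi$. For $|b|=m\ge g+1$ write $b=a+b'$ with $|a|=g+1$. Then \eqref{eq-null} yields
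\[
\p_v^b\Phi=4\pi\rmi\sum_kR_{a,k}(\lm,\p_v)\,h_k\p_{h_k}\p_v^{b'}\Phi .
\]
Set $v=0$. The right-hand side becomes a sum of a bounded number of first derivatives of functions $c_{b''}$ with $|b''|=m-2$, with bounded coefficients. By Cauchy's inequality there is a constant $C\ge r_0$, independent of $m$, such that
\[
N_m(r)\le\frac{C}{r'-r}\,N_{m-2}(r'),\qquad r<r'\le r_0 .
\]
Iterating this at most $m/2$ times, with steps $r'-r=r_0/m$, we get
\[
N_m(r_0/2)\le C'(Cm/r_0)^{m/2}.
\]
Thus $\sum_mN_m(r_0/2)R^m/m!$ converges for every $R$. So $\Phi$, and with it $f$, is holomorphic on $\bbC^g\times\mathcal B(r_0/2)$.

It follows that there is a Euclidean ball in $\Lambda$ on which $|f_b|\le C_RR^{-|b|}$ for every $R$. The polynomial $f_b$ has degree at most $(2g-1)|b|$. Apply the maximum principle on the complex lines through the centre of the ball. On the concentric ball that is $R'$ times larger, it gives
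\[
|f_b|\le C_R\bigl(R'^{\,2g-1}/R\bigr)^{|b|}.
\]
Since $R$ is arbitrary, the series $f$ converges locally uniformly everywhere.
\end{proof}

\begin{lem}\label{lem-qp}
Let $f$ be an entire solution of \eqref{eq-heat}. Then $U_cf=-f$ for every $\lm\in\Lambda^\circ$ and every vanishing cycle $c$.
\end{lem}

\begin{proof}
Restrict $f$ to the family $\lm(\ve,\rho)$ of Lemma \ref{lem-cusp}, and write $v=(v_1,v')$. We have
\[
\Phi=(\det\omega')^{1/2}\Delta^{1/8}\exp\bigl(\tfrac12v^{\rmT}\omega'^{\rmT}\eta'v\bigr)f(\omega'v,\lm).
\]
By parts (1) and (3) of that lemma, this can be written as
\begin{equation}\label{eq-Psi}
\Phi=\ve\,\vartheta'(0,\rho)\,\Psi(v_1/\ve,v';\ve,\rho).
\end{equation}
Here $\Psi$ is entire in its first $g$ arguments, holomorphic at $\ve=0$, and independent of $\rho$ at $\ve=0$. Expand $\Phi=\sum_m\Phi_m(v';\ve,\rho)\,v_1^m$. By \eqref{eq-Psi}, the coefficients $\Phi_0$ and $\Phi_1$ are holomorphic at $\ve=0$, and
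\begin{equation}\label{eq-init}
\Phi_0|_{\ve=0}=0,\qquad \Phi_1|_{\ve=0}=\vartheta'(0,\rho)\,\Psi_1(v')
\end{equation}
for some function $\Psi_1$ of $v'$ alone.

The $\rho$-component of \eqref{eq-class} is the recursion
\begin{align*}
(m+1)(m+2)(\p_\rho\tau_{11})\,\Phi_{m+2}={}&4\pi\rmi\,\p_\rho\Phi_m-2(m+1)\sum_{j>1}(\p_\rho\tau_{1j})\,\p_{v_j}\Phi_{m+1}\\
&-\sum_{j,k>1}(\p_\rho\tau_{jk})\,\p_{v_j}\p_{v_k}\Phi_m .
\end{align*}
By Lemma \ref{lem-cusp}(2), its coefficients are holomorphic at $\ve=0$, and $\p_\rho\tau_{11}=1$ there. By induction, every $\Phi_m$ is holomorphic at $\ve=0$. The series $\sum\Phi_mv_1^m$ converges uniformly on a small circle $|\ve|=\mathrm{const}$, locally uniformly in $v$ and $\rho$. By the maximum principle it also converges inside the circle. Hence $\Phi$ is holomorphic at $\ve=0$.

At $\ve=0$ the recursion reduces to $4\pi\rmi\,\p_\rho\Phi=\p_{v_1}^2\Phi$. Together with \eqref{eq-init}, this gives
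\[
\Phi|_{\ve=0}=\vartheta(v_1,\rho)\,\Psi_1(v').
\]
So the solution $\Phi(v+e_1)+\Phi(v)$ of \eqref{eq-class} vanishes at $\ve=0$. By Lemma \ref{lem-prop}, applied on the $(\ve,\rho)$-domain, it vanishes at a point $\lm^1=\lm(\ve,\rho)\in\Lambda^\circ$. By the same lemma it vanishes on a neighbourhood of $\lm^1$ in $\Lambda$.

In view of \eqref{eq-UPhi}, this says that $U_{A_1}f=-f$ near $\lm^1$. The function $f$ is single-valued, so this identity continues analytically along all paths in $\Lambda^\circ$. Lemma \ref{lem-mon} and the relation $U_{-c}=U_c^{-1}$ now give the assertion.
\end{proof}

\begin{thm}\label{thm-unique}
For every coprime pair $(n,s)$, any two formal solutions of the heat equations \eqref{eq-heat} are linearly dependent over $\bbC$.
\end{thm}

\begin{proof}
By Lemma \ref{lem-conv}, formal solutions are entire. Fix $\lm^1\in\Lambda^\circ$. By Lemmas \ref{lem-mon} and \ref{lem-qp} and by \eqref{eq-U}, every solution satisfies $U_cf=\pm f$ at $\lm^1$ for all $c\in H_1(C_{\lm^1},\bbZ)$, with signs that do not depend on $f$.

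By \eqref{eq-UPhi}, these are the functional equations of a theta function of order one with a fixed characteristic. Their entire solutions form a one-dimensional space. So some nontrivial linear combination of two given solutions vanishes at $\lm^1$. By Lemma \ref{lem-prop} it vanishes near $\lm^1$, and hence everywhere.
\end{proof}

\begin{rmk}\label{rmk-W}
In \cite{BL04, EGOY} the equations are written on the subspace $\Lambda_W\subset\Lambda$ of Weierstrass forms, in which the monomials $x^{s-1}$ and $x^iy^{n-1}$ are absent. Our theorems also hold there.

Indeed, a unique substitution $x\mapsto x+a$, $y\mapsto y+q(x)$ with $\deg q<s/n$ brings $F$ to Weierstrass form. This defines a homogeneous polynomial retraction $\Lambda\to\Lambda_W$ which preserves $\Delta$ and $dx/F_y$. Differentials $\omega_k,\eta_k$ over $\Lambda_W$ pull back to differentials of the kind fixed in Sect.\,2.1. By Lemma \ref{lem-red}, pull-back and restriction are then mutually inverse maps between the two solution spaces. Here we use Lemma \ref{lem-prop} to see that restriction is injective.
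\end{rmk}

\begin{rmk}\label{rmk-34}
The restriction of \eqref{eq-heat} to $\lm=0$ does not determine the leading term of a solution. Take $(n,s)=(3,4)$, so that $(w_1,w_2,w_3)=(1,2,5)$ and $d=5$. On $\Lambda_W$ the module $\mathcal L$ is generated by fields of weights $0,3,4,6,7,10$, all of which vanish at the origin \cite{EGOY}.

For a field of weight $j>0$, the operator $H_L|_{\lm=0}$ is a combination of the $\p_{u_a}\p_{u_b}$ with $w_a+w_b=j$ and the $u_a\p_{u_b}$ with $w_b-w_a=j$. All of these annihilate functions of $u_1$. So $u_1^5$ solves the restricted equations, as does $S=u_3-u_1u_2^2+u_1^5/20$. By our theorems, $S$ extends to a solution of \eqref{eq-heat} and $u_1^5$ does not.
\end{rmk}

\subsection{The existence theorem}
Consider the function
\begin{equation}\label{eq-hat}
\hat\sigma(u,\lm)=\Bigl(\frac{(2\pi)^g}{\det\omega'}\Bigr)^{1/2}\Delta^{-1/8}\exp\bigl(-\tfrac12u^{\rmT}\vk u\bigr)\,\theta[\delta](\omega'^{-1}u,\tau).
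\end{equation}
It is defined locally on $\Lambda^\circ$, and by Lemma \ref{lem-red} it solves \eqref{eq-heat}, as is known from \cite{BL04, EGOY}. We have to show that it is single-valued and has no singularity along $\Sigma$.

\begin{thm}\label{thm-exist}
Each local determination of $\hat\sigma$ extends to an entire function on $\bbC^g\times\Lambda$. Consequently the space of formal solutions of \eqref{eq-heat} is one-dimensional, and it is spanned by $\hat\sigma$.
\end{thm}

\begin{proof}
By \eqref{eq-U} and \eqref{eq-UPhi} we have $U_c\hat\sigma=\chi(c)\hat\sigma$, where
\[
\chi(c)=\pm1,\qquad \chi(c+c')=(-1)^{c\cdot c'}\chi(c)\chi(c'),\qquad \chi(A_k)=e^{2\pi\rmi\delta'_k}.
\]
Two determinations of $\hat\sigma$, defined by different bases or branches, have the same divisor in $u$. Their quotient is entire and changes at most by a sign under the period lattice, so it is independent of $u$. By Lemma \ref{lem-prop} it is also independent of $\lm$. Thus $\chi$ is invariant under monodromy, and the monodromy of $\hat\sigma$ is a character of $\pi_1(\Lambda^\circ)$.

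Now let $\lm^0$ be as in Lemma \ref{lem-node}, and let $k\le r$. The monodromy around $h_k=0$ sends $B_k$ to $B_k+A_k$. Hence $\chi(B_k)=-\chi(A_k)\chi(B_k)$, and so $\delta'_k\equiv\frac12\pmod1$.

Put $\tau^0=\tau-\frac1{2\pi\rmi}\log h$, which is holomorphic. Then
\begin{equation}\label{eq-thetanode}
\frac{\theta[\delta](v,\tau)}{(h_1\cdots h_r)^{1/8}}=\sum_{m\in\bbZ^g+\delta'}\ \prod_{k\le r}h_k^{(m_k^2-1/4)/2}\ e^{\pi\rmi\, m^{\rmT}\tau^0m+2\pi\rmi\, m^{\rmT}(v+\delta'')},
\end{equation}
and all the exponents of the $h_k$ are nonnegative integers. At $\lm^0$, the lower right block of $\tau^0$ of size $g-r$ is a period matrix of the normalization. So the series converges locally uniformly for small $|h_k|$. By Lemma \ref{lem-node}, $\hat\sigma$ is therefore single-valued and holomorphic near $\bbC^g\times\{\lm^0\}$.

In particular this holds along $\Sigma_1$. Small loops around $\Sigma_1$ normally generate $\pi_1(\Lambda^\circ)$, so the monodromy character is trivial. By Lemma \ref{lem-mon} and Hartogs' theorem, $\hat\sigma$ is entire. Its Taylor series is a nonzero formal solution, and Theorem \ref{thm-unique} gives the last assertion.
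\end{proof}

\section{Example: the Chebyshev curve and the normalizing constant}

By \eqref{eq-Euler}, for each $\lm$ the part of degree $d$ of $\hat\sigma(u,\lm)$ is $\hat\sigma(u,0)$, and there are no terms of lower degree. So the leading term can be read off from any single curve. In this section we compute it on the Chebyshev curve \eqref{eq-Cheb}.

\subsection{Three trigonometric products}
The curve $C_{\lm^*}$ is parametrized by $x=T_n(t)$, $y=T_s(t)$. Its nodes correspond to the $g$ classes $k$ of pairs $(i,j)$, with $0<i<n$ and $0<j<s$, modulo $(i,j)\sim(n-i,s-j)$. The preimages of the $k$-th node are
\[
a_k=2\cos\phi_k^+,\quad b_k=2\cos\phi_k^-,\qquad \phi_k^\pm=\pi\Bigl(\frac in\pm\frac js\Bigr).
\]
These $2g$ numbers are exactly the $2\cos\frac{\pi m}{ns}$ with $0<m<ns$, $n\nmid m$ and $s\nmid m$. Hence
\[
D(t):=\prod_k(t-a_k)(t-b_k)=\frac{T_{ns}'(t)}{T_n'(t)\,T_s'(t)}.
\]

Define linear functionals on $\bbC[t]$ by $\ell_k(q)=q(a_k)-q(b_k)$. They vanish on the ring $\mathcal R=\bbC[T_n(t),T_s(t)]$, which contains a monic polynomial of every non-gap degree. Therefore:
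\begin{equation}\label{eq-tri}
\text{the vector }(\ell_k(t^m))_k\text{ is a combination of the vectors }(\ell_k(t^{w_l}))_k\text{ with }w_l\le m.
\end{equation}
With $h_k$ and $\mu_k$ as in Lemma \ref{lem-node}, put
\[
K=\det\bigl(\ell_k(t^{w_l})\bigr)_{k,l},\qquad \Delta_*=\frac{\Delta}{h_1\cdots h_g}\Big|_{\lm=\lm^*}.
\]

\begin{lem}\label{lem-prod}
We have $|D'(a_k)|=|D'(b_k)|$ for each $k$, and
\begin{gather}
K^2=(2ns)^g,\label{eq-K}\\
\prod_kD'(a_k)^2=(2ns)^{2g}\,n^{1-s}s^{1-n},\label{eq-D}\\
\Delta_*\prod_k\mu_k=4^g(2ns)^{2g}\,n^{n(s-1)}s^{s(n-1)}.\label{eq-mu}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{eq-tri} we may replace $t^{w_l}$ by $T_{w_l}$ in $K$. We have $\ell_k(T_w)=-4\sin\frac{\pi wi}n\sin\frac{\pi wj}s$. So for gaps $w$ and $w'$,
\[
\sum_k\ell_k(T_w)\ell_k(T_{w'})=8\sum_{i=1}^{n-1}\sin\frac{\pi wi}n\sin\frac{\pi w'i}n\ \sum_{j=1}^{s-1}\sin\frac{\pi wj}s\sin\frac{\pi w'j}s .
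\]
Gaps are divisible by neither $n$ nor $s$, so for $w=w'$ this equals $2ns$. In general it vanishes unless $w\equiv\pm w'$ modulo $2n$ and $w\equiv\pm w'$ modulo $2s$. If the two signs agree, then $w=w'$, because $0<w,w'<ns$. If they differ, then $\{w,w'\}=\{ns'+sn',\ |ns'-sn'|\}$ for some integers $n',s'\ge0$, which is impossible for two gaps. This proves \eqref{eq-K}. (This orthogonality is the familiar unitarity of the modular $S$-matrix of the $(n,s)$ minimal model.)

For the other identities we use
\[
T_m'(2\cos\phi)=\frac{m\sin m\phi}{\sin\phi},\qquad \prod_{l=1}^{m-1}2\sin\frac{\pi l}m=m,
\]
and the formula $T_m''(2\cos\phi)=-m^2\cos m\phi/(2\sin^2\phi)$, which holds at the zeros of $T_m'$. They give
\[
|D'(a_k)|=|D'(b_k)|=\frac{2ns}{\bigl|2\sin\frac{\pi nj}s\cdot2\sin\frac{\pi si}n\bigr|}.
\]
The product of this expression over all $2g$ pairs $(i,j)$ is \eqref{eq-D}.

Let $(x_k,y_k)$ be the $k$-th node. Then
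\[
\mu_k=T_n''(y_k)T_s'(a_k)T_s'(b_k)-T_s''(x_k)T_n'(a_k)T_n'(b_k).
\]
Since $\sin s\phi_k^+=\sin s\phi_k^-$ and $\sin n\phi_k^+=-\sin n\phi_k^-$, the two summands are equal. So
\[
\mu_k=2\,T_n''(y_k)T_s'(a_k)T_s'(b_k),\qquad |\mu_k|=\frac{(2ns)^2}{|2\sin\phi_k^+\cdot2\sin\phi_k^-|}.
\]
The product of the denominators over $k$ is $ns/(n\cdot s)=1$. The $g$ nonzero critical values of $F$ are $\pm4$. By \eqref{eq-disc}, identity \eqref{eq-mu} therefore holds up to sign.

To find the sign, note that $T_s'(2\cos\frac{\pi m}{ns})$ has the sign $(-1)^{\lfloor m/n\rfloor}$. The sum of $\lfloor m/n\rfloor$ over our $2g$ values of $m$ is
\[
(n-1)\frac{s(s-1)}2-\sum_{l=1}^{n-1}\Bigl\lfloor\frac{ls}n\Bigr\rfloor=g(s-1).
\]
Next, the nodes with $T_n''(y_k)<0$, together with the critical points where $F=-4$, are exactly the critical points of $F$ with $T_s(x)=2$. There are $(n-1)\lfloor\frac{s-1}2\rfloor$ of these. Including the factor $(-1)^g$ of \eqref{eq-disc}, the sign of the left-hand side of \eqref{eq-mu} is $-1$ raised to the power
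\[
g+g(s-1)+(n-1)\Bigl\lfloor\frac{s-1}2\Bigr\rfloor .
\]
For odd $s$ this number is $g(s+1)$. For even $s$, both $gs$ and $n-1$ are even. So the sign is $+1$ in both cases.
\end{proof}

\subsection{The theta function of the Chebyshev curve}
The determinantal form of the theta function of a rational nodal curve is classical, see \cite[Ch.\,IIIb]{Mu}. We rederive it here in order to keep track of the constant.

\begin{prop}\label{prop-lead}
We have $\hat\sigma(u,0)=\nu S(u)$, where
\[
\nu^8=\frac{K^{12}}{\Delta_*\prod_k\mu_kD'(a_k)^2}.
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem-prop}, two determinations of $\hat\sigma$ are proportional, as we saw in the proof of Theorem \ref{thm-exist}. We first use the homology basis of Lemma \ref{lem-node}(3) at $\lm^*$, and return to the general case at the end.

At $\lm^*$ we have $\omega'_{ik}=2\pi\rmi\res_{a_k}\omega_i=-2\pi\rmi\res_{b_k}\omega_i$. The residue theorem gives
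\[
\sum_k\omega'_{ik}\,\ell_k(t^{w_l})=-2\pi\rmi\res_\infty t^{w_l}\omega_i .
\]
The right-hand side is $0$ for $l<i$, and is $-2\pi\rmi$ for $l=i$. Hence $\det\omega'=\pm(2\pi\rmi)^g/K$.

Put $\xi_k=e^{2\pi\rmi v_k}$. At $\lm^*$, only the terms with $m\in\{\pm\frac12\}^g$ survive in \eqref{eq-thetanode}. Thus
\begin{equation}\label{eq-limit}
\hat\sigma(u,\lm^*)=C_0\,e^{-\frac12u^{\rmT}\vk u-\pi\rmi\sum v_k}\,\Theta(\xi),
\end{equation}
where $\Theta$ is a polynomial of degree at most one in each $\xi_k$, with $\Theta(0)=1$. The constant $C_0$ comes from the term $m=(-\frac12,\dots,-\frac12)$. By Lemma \ref{lem-node}(3), and because $2\delta''\in\bbZ^g$,
\begin{equation}\label{eq-C0}
C_0^8=\frac{K^4}{\Delta_*}\prod_k\frac1{\mu_k(a_k-b_k)^2}\prod_{j<k}\Bigl(\frac{(a_j-a_k)(b_j-b_k)}{(a_j-b_k)(b_j-a_k)}\Bigr)^2 .
\end{equation}

We claim that $\Theta=M/M(0)$, where
\[
M(\xi)=\det\bigl(\xi_ka_k^m-b_k^m\bigr)_{1\le k\le g,\ 0\le m\le g-1}.
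\]
The polynomial $M$ has degree one in each $\xi_k$, and its coefficients are nonzero Vandermonde determinants. A factorization of $M$ would split the variables into two disjoint sets. For $j$ and $k$ in different sets, the coefficients of $1,\xi_j,\xi_k,\xi_j\xi_k$ would then force the cross-ratio in \eqref{eq-C0} to equal $1$. This is impossible for four distinct points, so $M$ is irreducible.

Consider the Abel image of points $t=1/z_i$ near $\infty$. It has
\[
\xi_k=P(a_k)/P(b_k),\qquad P(t)=\prod_i(1-z_it),
\]
and so
\begin{equation}\label{eq-M}
M(\xi)=\det\bigl(\ell_k(t^mP)\bigr)\Big/\prod_kP(b_k).
\end{equation}
First take $g-1$ points. Then $\hat\sigma$ vanishes at their image for $\lm\in\Lambda^\circ$, and by continuity also for $\lm=\lm^*$. So $\Theta(\xi)=0$. The elements of $\mathcal R$ of degree at most $2g-2$ form a space of dimension $g$, which therefore contains a nonzero multiple of $P$. By \eqref{eq-M}, also $M(\xi)=0$.

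These points $\xi$ fill a set of dimension $g-1$, because the $\omega_i$ are linearly independent. This set is thus Zariski dense in the hypersurface $M=0$. Hence $M$ divides $\Theta$, and comparing degrees proves the claim.

Now take $g$ points. We have $t^mP=\sum_j(-1)^{j-m}\mathsf e_{j-m}(z)\,t^j$, where the $\mathsf e_j$ are the elementary symmetric polynomials. The Cauchy--Binet formula gives
\[
\det\bigl(\ell_k(t^mP)\bigr)=\sum_{j_1<\dots<j_g}\pm\det\bigl(\ell_k(t^{j_l})\bigr)\det\bigl(\mathsf e_{j_l-m}(z)\bigr).
\]
By \eqref{eq-tri}, the first factor vanishes unless $j_l\ge w_l$ for all $l$. The second factor is homogeneous of degree $\sum j_l-g(g-1)/2$. So the term of lowest degree has $j_l=w_l$. By the dual Jacobi--Trudi formula and the self-conjugacy of $\varpi$, this term is $\pm K\mathsf s_\varpi(z)$.

On the other hand, $u_k=\mathsf p_{w_k}(z)/w_k$ plus terms of higher degree, and these $g$ power sums are algebraically independent. Comparing the parts of degree $d$ in \eqref{eq-limit}, we find
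\[
\hat\sigma(u,0)=\nu S(u),\qquad \nu=\pm C_0K/M(0).
\]

Put
\[
V_a=\prod_{j<k}|a_j-a_k|,\qquad V_b=\prod_{j<k}|b_j-b_k|=|M(0)|,\qquad W=\prod_{j\ne k}|a_j-b_k|.
\]
Then $\prod|D'(a_k)|=V_a^2W\prod|a_k-b_k|$, and the same holds with $a$ and $b$ interchanged. So $V_a=V_b$ by Lemma \ref{lem-prod}. The last product in \eqref{eq-C0} is $V_a^2V_b^2/W^2$. All the $a_k$ and $b_k$ are real, and therefore
\[
\nu^8=\frac{K^{12}}{\Delta_*\prod_k\mu_k(a_k-b_k)^2}\cdot\frac1{V_a^4W^2}=\frac{K^{12}}{\Delta_*\prod_k\mu_kD'(a_k)^2}.
\]

Finally, a change of branch multiplies \eqref{eq-hat} by an eighth root of unity. So does a change of symplectic basis, by the transformation formula of the theta function for half-integer characteristics \cite[Ch.\,II, \S5]{Mu1}. Thus $\nu^8$ is the same for all determinations.
\end{proof}

\subsection{The sigma function and the discriminant}

\begin{thm}\label{thm-const}
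Let $C_\lm$ be a smooth $(n,s)$-curve, and let $\Delta$ be the discriminant \eqref{eq-disc}. For a suitable branch of $\Delta^{1/8}$, we have
\[
\sigma(u,\lm)=\Bigl(\frac{(2\pi)^g}{\det\omega'}\Bigr)^{1/2}\Delta^{-1/8}\exp\bigl(-\tfrac12u^{\rmT}\eta'\omega'^{-1}u\bigr)\,\theta[\delta](\omega'^{-1}u,\tau).
\]
Moreover, $\sigma$ spans the space of formal solutions of the heat equations \eqref{eq-heat}.
\end{thm}

\begin{proof}
By Lemma \ref{lem-prod} we have $K^{12}=(2ns)^{6g}$. Since $(n-1)(s-1)=2g$, we also have
\[
\Delta_*\prod_k\mu_kD'(a_k)^2=4^g(2ns)^{4g}n^{2g}s^{2g}=(2ns)^{6g}.
\]
So $\nu^8=1$ in Proposition \ref{prop-lead}. By \eqref{eq-Euler}, the Taylor series of $\nu^{-1}\hat\sigma(u,\lm)$ is $S(u)$ plus terms of higher degree. Hence $\sigma=\nu^{-1}\hat\sigma$, and $\nu$ can be absorbed in the branch of $\Delta^{1/8}$. The last assertion now follows from Theorem \ref{thm-exist}.
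\end{proof}

Let $\dim\varpi$ be the number of standard Young tableaux of shape $\varpi$. The coefficient of $u_1^d$ in $S$ is $\dim\varpi/d!$. Restricting Theorem \ref{thm-const} to the $u_1$-axis, we obtain the following formula.

\begin{cor}\label{cor-Jacobi}
For every smooth $(n,s)$-curve, with $d=(n^2-1)(s^2-1)/24$,
\[
\Delta=\Bigl(\frac{(2\pi)^g}{\det\omega'}\Bigr)^4\biggl(\frac1{\dim\varpi}\,\frac{\p^d}{\p u_1^d}\,\theta[\delta](\omega'^{-1}u,\tau)\Big|_{u=0}\biggr)^8 .
\]
\end{cor}

For $(n,s)=(2,3)$ this is the classical identity $\Delta=(2\pi)^4\vartheta'(0,\tau)^8/\omega'^{12}$.

\section{Conclusion}

We have shown that the heat equations of Buchstaber and Leykin characterize the sigma function of every $(n,s)$-curve among formal power series, and that Weierstrass' expression of this function through the theta function and the discriminant holds in every genus. In particular, solving the linear equations \eqref{eq-heat} for the Taylor coefficients can never produce anything other than a multiple of $\sigma$. Our proof does not supply a closed recursion for these coefficients, such as those found in \cite{EGOY} in low genus.

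Apart from homogeneity, the uniqueness argument uses three properties of the family of curves. It contains a rational curve with $g$ nodes that can be smoothed independently, it contains a versal unfolding of a cusp, and the monodromy orbit of the corresponding vanishing cycle generates the homology. It would be interesting to verify these properties for telescopic space curves, and to determine the normalizing constant for them.

\begin{thebibliography}{99}

\bibitem{AGV} V.\,I. Arnold, S.\,M. Gusein-Zade, A.\,N. Varchenko, \emph{Singularities of Differentiable Maps, Vol.\,II}, Birkh\"auser, Boston, 1988.

\bibitem{BS} T.\,C. Brown, P.\,J.-S. Shiue, A remark related to the Frobenius problem, \emph{Fibonacci Quart.} \textbf{31} (1993), 32--36.

\bibitem{BB} V.\,M. Buchstaber, E.\,Yu. Bunkova, Hyperelliptic sigma functions and Adler--Moser polynomials, arXiv:2106.10896.

\bibitem{BEL1} V.\,M. Buchstaber, V.\,Z. Enolskii, D.\,V. Leykin, Rational analogs of Abelian functions, \emph{Funct. Anal. Appl.} \textbf{33} (1999), 83--94.

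\bibitem{BEL2} V.\,M. Buchstaber, V.\,Z. Enolskii, D.\,V. Leykin, \emph{Multi-Dimensional Sigma-Functions}, arXiv:1208.0990.

\bibitem{BL04} V.\,M. Buchstaber, D.\,V. Leykin, Heat equations in a nonholonomic frame, \emph{Funct. Anal. Appl.} \textbf{38} (2004), 88--101.

\bibitem{BL08} V.\,M. Buchstaber, D.\,V. Leykin, Solution of the problem of differentiation of Abelian functions over parameters for families of $(n,s)$-curves, \emph{Funct. Anal. Appl.} \textbf{42} (2008), 268--278.

\bibitem{EGOY} J.\,C. Eilbeck, J. Gibbons, Y. \^Onishi, S. Yasuda, Theory of heat equations for sigma functions, \emph{Glasgow Math. J.} (2025), doi:10.1017/S0017089524000417; arXiv:1711.08395.

\bibitem{Fay} J.\,D. Fay, \emph{Theta Functions on Riemann Surfaces}, Lecture Notes in Math. \textbf{352}, Springer, 1973.

\bibitem{FS} G. Frobenius, L. Stickelberger, Ueber die Differentiation der elliptischen Functionen nach den Perioden und Invarianten, \emph{J. Reine Angew. Math.} \textbf{92} (1882), 311--327.

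\bibitem{GKZ} I.\,M. Gelfand, M.\,M. Kapranov, A.\,V. Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, Boston, 1994.

\bibitem{Gr} D. Grant, A generalization of Jacobi's derivative formula to dimension two, \emph{J. Reine Angew. Math.} \textbf{392} (1988), 125--136.

\bibitem{Kl} F. Klein, Ueber hyperelliptische Sigmafunctionen, \emph{Math. Ann.} \textbf{27} (1886), 431--464.

\bibitem{Mu1} D. Mumford, \emph{Tata Lectures on Theta I}, Birkh\"auser, Boston, 1983.

\bibitem{Mu} D. Mumford, \emph{Tata Lectures on Theta II}, Birkh\"auser, Boston, 1984.

\bibitem{Na} A. Nakayashiki, On algebraic expressions of sigma functions for $(n,s)$ curves, \emph{Asian J. Math.} \textbf{14} (2010), 175--212; arXiv:0803.2083.

\bibitem{We} K. Weierstrass, Zur Theorie der elliptischen Functionen (1882), in \emph{Mathematische Werke}, Bd.\,II, 245--255.

\end{thebibliography}

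\end{document}
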